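# The capacity of a MIMO channel with finite-rate feedback, and a static formula for spherical integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-system capacity of the Rayleigh MIMO channel when the receiver feeds back a fixed number of bits per channel coefficient. The result covers all codebooks of transmit covariances. For precoders of proportional rank with orthonormal columns, we prove that random vector quantization is optimal and reduce its exact rate to a two-variable saddle point. This settles the two questions left open by Santipach and Honig. The main tool is an exact representation of $\int\det(I+AUQU^*)^m\,dU$ by a Markov chain on permutations. It also expresses the extensive-rank Harish-Chandra–Itzykson–Zuber limit through static transport problems, for arbitrary compactly supported spectra.

## 1. The problem and previous work

Let $H$ be an $N_r\times N$ matrix of independent standard complex Gaussians, known to the receiver, and put $A=H^*H/N$. With unit noise and input covariance $Q/N$, the rate per transmit antenna, in nats, is
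$$f(A,Q)=\tfrac1N\log\det(I+AQ).$$
In each fading block the receiver selects $Q$ from a codebook and feeds back its index. With $bN^2$ nats of feedback and power $\rho$ per block, the capacity is (see [2])
$$C_N(b,\rho)=\sup_{\mathcal C}\ \mathbb E\max_{Q\in\mathcal C}f(A,Q).\tag{1}$$
Here $\mathcal C$ consists of $\lceil e^{bN^2}\rceil$ matrices $Q\succeq0$ with $\operatorname{tr}Q\le\rho N$.

We let $N\to\infty$ with $N_r/N\to c\in(0,\infty)$. For Hermitian matrices, write $A_N\to\mu$ if the norms are bounded and the empirical spectral measures converge weakly to $\mu$. Almost surely $A\to\mu_c$, the Marchenko–Pastur law with mean and variance $c$. Also $\sup_N\mathbb E\|A\|<\infty$. Throughout, $U$ is a Haar unitary.

**Limited feedback.** For rank-one precoders, Santipach and Honig [1] and Dai, Liu and Rider [3] found the exact asymptotic rate and showed that random vector quantization (RVQ) is optimal. For rank proportional to $N$, [1] gives a Gaussian approximation and leaves both the exact rate and the optimality of RVQ open.

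Other results treat fixed rank or high resolution [4], or bound the capacity loss in fixed dimension [5]. The large deviations of $f$ over the law of $H$ are computed in [6]. They involve atypical spectra of $A$, which a codebook cannot produce, so they do not determine (1). To my knowledge, the limit of (1) was not known.

**Spherical integrals.** The extensive-rank Harish-Chandra–Itzykson–Zuber (HCIZ) limit is given by a hydrodynamic boundary value problem, due to Matytsin [7] and Guionnet and Zeitouni [8]. Maillard and Mourrat [9] list its few solvable cases and give a numerical scheme. As they note, the formula does not apply directly to spectra with atoms, and precoder spectra have atoms. Large deviation results for $A+UBU^*$ have non-explicit rate functions [10].

The *first* moment of the determinant is an average over permutations [11]. Arizmendi and Johnston [12] derived an entropic transport formula from this. We extend that approach to moments of order $N$.

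## 2. Results

Let $\mu,\nu$ be compactly supported probability measures on $[0,\infty)$ with quantile functions $a,q$, and write $(a\otimes q)(x,x')=a(x)q(x')$. Let $\Pi$ be the set of probability densities on $[0,1]^2$ with uniform marginals. Regard each $z\in L^2([0,1]^2;\mathbb C)$ as an integral operator. For $s>0$, put $h(s)=(1+s)\log(1+s)-s\log s$ and
$$J_s(\pi)=\inf_{z}\Big\{\iint\pi\log\frac{\pi}{|z|^2}+(1+s)\log\det(I+zz^*)-h(s)\Big\},\tag{2}$$
$$R(s)=\sup_{\pi\in\Pi}\Big\{\iint\pi\log(1+a\otimes q)-J_s(\pi)\Big\},\qquad \Lambda(s)=\int_0^sR(t)\,dt .\tag{3}$$
Here $|z|$ is the pointwise modulus and $\det$ is the Fredholm determinant.

**Theorem 1 (moments).** *If $A_N\to\mu$ and $Q_N\to\nu$ are positive semidefinite, then for every $s>0$,*
$$\lim_{N\to\infty}\frac1{N^2}\log\int\det(I+A_NUQ_NU^*)^{sN}\,dU=\Lambda(s).$$
*The function $R$ is continuous and nondecreasing. If $\mu=\sum_{i\le k}\alpha_i\delta_{a_i}$ and $\nu=\sum_{j\le l}\beta_j\delta_{q_j}$, then*
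$$R(s)=h(s)+\max_{\pi,z}\Big\{\sum_{i,j}\pi_{ij}\log\frac{(1+a_iq_j)|z_{ij}|^2}{\pi_{ij}}-(1+s)\log\det(I+zz^*)\Big\},\tag{4}$$
*where $z\in\mathbb C^{k\times l}$, and $\pi\ge0$ has row sums $\alpha$ and column sums $\beta$.*

In Theorems 2–4, take $\mu=\mu_c$ and define
$$C_\nu(b)=\inf_{s>0}\frac{b+\Lambda(s)}{s},\qquad b>0 .$$
By convexity of $\Lambda$, the feedback level $b_\nu(s)=sR(s)-\Lambda(s)$ gives $C_\nu(b_\nu(s))=R(s)$.

**Theorem 2 (capacity).** *Let $b,\rho>0$.*

*(a) Let $Q_N\to\nu$ be positive semidefinite. A codebook of $\lceil e^{bN^2}\rceil$ independent copies of $UQ_NU^*$ has expected rate tending to $C_\nu(b)$. No codebooks of this size made of unitary conjugates of $Q_N$ do better asymptotically.*

*(b) We have*
$$C(b,\rho):=\lim_{N\to\infty}C_N(b,\rho)=\sup_\nu C_\nu(b),$$
*where $\nu$ ranges over compactly supported laws on $[0,\infty)$ with mean at most $\rho$.*

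The RVQ scheme of [1] uses $Q=(\rho N/K)VV^*$, where $V$ is $N\times K$ with orthonormal columns. Part (a) shows that it is optimal among all codebooks of such precoders. The next theorem evaluates its rate.

**Theorem 3 (proportional rank).** *Let $0<\kappa<1$ and $\nu=\kappa\delta_{\rho/\kappa}+(1-\kappa)\delta_0$. Write $y=1+\rho a/\kappa$, where $a$ has law $\mu$, and $\omega=\sqrt{(y+r)^2-4uyr}$. Then*
$$R(s)=\chi(s)+\sup_{0<u\le1}\ \inf_{r>0}\Big\{s\log u-(1-\kappa)\log r+\int\log\frac{y+r+\omega}{2}\,d\mu\Big\},\tag{5}$$
*where*
$$\chi(s)=(s+\kappa)\log(s+\kappa)+(s+1-\kappa)\log(s+1-\kappa)-(1+s)\log(1+s)-s\log s.$$
*Any solution with $0<u<1$ and $r>0$ of*
$$\int\frac y\omega\,d\mu=s+\kappa,\qquad\int\frac r\omega\,d\mu=s+1-\kappa\tag{6}$$
*is a saddle point of (5). As $b\downarrow0$,*
$$C_\nu(b)=R(0+)+\sigma\sqrt{2b}+O(b),\qquad\sigma^2=\log\frac{\kappa(1-\kappa)}{\int\theta(1-\theta)\,d\mu},$$
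*where $\theta=y/(y+r_0)$ and $r_0>0$ is determined by $\int\theta\,d\mu=\kappa$.*

Thus the square-root law proposed in [1] is the leading correction at small feedback, and its variance is now explicit. For $\kappa=c<1$ and $\rho\to0$ we get $\sigma^2\sim\rho^2(1-c)$, the value in [1].

With more receive than transmit antennas, the optimization over $\nu$ can be solved in an open range of parameters. For $p>1$ put
$$L(p)=h(p-1)-1,\qquad S(p)=\tfrac12\big[p+\log p+(p-1)^2\log(1-1/p)\big].$$

**Theorem 4 (closed form).** *Let $c>1$ and $w=\rho+1/(c-1)$. Define*
$$\bar b(p)=S(c)-2L(c)-S(p)+\log\frac pw,\qquad\bar C(p)=L(c)+L(p)-\log\frac pw .$$
*Then $C(\bar b(p),\rho)\le\bar C(p)$ whenever $\bar b(p)>0$. If $w>(\sqrt c-1)^{-2}$, equality holds for all sufficiently large $p$.*

Since $\bar b(p)\to\infty$, this gives the capacity at every feedback rate above a finite threshold. The condition on $w$ says that water-filling uses every channel mode.

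**Theorem 5 (HCIZ).** *Let $A_N\to\mu$ and $Q_N\to\nu$ be Hermitian, not necessarily positive. For $t>0$,*
$$\lim_{N\to\infty}\frac1{N^2}\log\int e^{tN\operatorname{tr}A_NUQ_NU^*}dU=\int_0^t\sup_{\pi\in\Pi}\Big\{\iint(a\otimes q)\,\pi-\frac{1-\|\sqrt\pi\|_{S_4}^4}{2\tau}\Big\}\,d\tau ,$$
*where $\sqrt\pi$ is the pointwise square root and $\|v\|_{S_4}^4=\operatorname{Tr}(vv^*)^2$.*

## 3. An exact identity

### Classical facts

For a partition $\lambda$ with transpose $\lambda'$, put $(n)_\lambda=\prod_{(i,j)\in\lambda}(n+j-i)$. Give the polynomials on $\mathbb C^{k\times l}$ the Fock inner product $\langle F,G\rangle=\mathbb E\,F(X)\overline{G(X)}$, where $X$ is standard complex Gaussian. The monomials $x^M$ are orthogonal, with squared norm $M!=\prod M_{ij}!$.

Under $U(k)\times U(l)$, the polynomials split into inequivalent irreducible spaces $\mathcal P_\lambda$, spanned by the matrix entries of the Schur functors. We use three classical facts; see [13] for background.

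**(F1)** Let $k=l=N$. Then $\det\cdot\,\mathcal P_\lambda=\mathcal P_{\lambda+1^N}$, and for $G\in\mathcal P_\lambda$ and any polynomial $F$,
$$\int F(U)\overline{G(U)}\,dU=\langle F,G\rangle/(N)_\lambda .$$

**(F2)** Let $\gamma_n$ be the probability measure proportional to $\det(I+zz^*)^{-n-k-l}dz$ on $\mathbb C^{k\times l}$. For $G\in\mathcal P_\lambda$ and $\deg F,\deg G\le n$,
$$\int F\bar G\,d\gamma_n=\langle F,G\rangle/(n)_{\lambda'} .$$

**(F3)** (Schur–Weyl duality.) If $\phi:S_N\to\mathbb C$ is $\lambda$-isotypic, then $\sum_\sigma\phi(\sigma)\prod_ix_{i\sigma(i)}$ lies in $\mathcal P_\lambda$. Multiplying $\phi$ by $\operatorname{sgn}$ replaces $\lambda$ by $\lambda'$. A substitution $x=EzE'$, with fixed rectangular matrices $E,E'$, preserves the type $\lambda$.

To check the constants in (F1) and (F2), let $Y$ have a bi-unitarily invariant law. Schur's lemma and the Wishart formula $\mathbb E\,s_\lambda(BXX^*)=(l)_\lambda s_\lambda(B)$ for Schur polynomials give
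$$\mathbb E\,F(Y)\overline{G(Y)}=\frac{\mathbb E\,s_\lambda(YY^*)}{(l)_\lambda\, s_\lambda(I_k)}\langle F,G\rangle .$$
For (F1), take $Y=U$. For (F2), take $Y=\Sigma^{-1/2}X$, where $\Sigma$ is an independent $k\times k$ Wishart matrix with $n+k$ degrees of freedom, and use $\mathbb E\,s_\lambda(\Sigma^{-1})=s_\lambda(I_k)/(n)_{\lambda'}$.

### A Markov chain on permutations

For an integer $n\ge N$, let $W_n$ act on the $\lambda$-isotypic functions on $S_N$ as the scalar
$$(n)_{1^N}/(n)_{\lambda'},\qquad\text{where }(n)_{1^N}=n(n-1)\cdots(n-N+1).$$
Then $W_n$ is positive definite and $W_n\mathbf 1=\mathbf 1$.

Let $X_j=\sum_{i<j}(i\,j)$ be the Jucys–Murphy elements. A symmetric function of the $X_j$ acts on the representation $\lambda$ by evaluation at the contents of $\lambda$. So $W_n$ is convolution by $(n)_{1^N}\prod_j(n-X_j)^{-1}$, a normalized unsigned Weingarten function (see [14]).

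Since $\|X_j\|<n$, each inverse has a geometric expansion with nonnegative coefficients. Every permutation occurs in $\prod_j(1+X_j/n)$ with coefficient at least $n^{-N}$. Hence
$$W_n\text{ is a symmetric stochastic matrix with all entries}\ \ge n^{-2N}.\tag{7}$$

**Proposition 6.** *Let $A=\operatorname{diag}(a_i)$ and $Q=\operatorname{diag}(q_j)$ be real. Let $D$ be multiplication by $\prod_i(1+a_iq_{\sigma(i)})$ on functions of $\sigma\in S_N$. For every integer $m\ge1$,*
$$Z_m:=\int\det(I+AUQU^*)^m\,dU=\frac1{N!}\,\mathbf 1^{\mathsf T}\,DW_N\,DW_{N+1}\cdots DW_{N+m-1}\,\mathbf 1 .$$

The case $m=1$ is the formula of [11].

*Proof.* Write $\Delta=\det$ and $Tx=x+AxQ$. The map $F\mapsto F\circ T$ multiplies each monomial by a real number, so it is self-adjoint for the Fock product. For real $\phi$, let
$$P_\phi=\sum_\sigma\phi(\sigma)\operatorname{sgn}(\sigma)\prod_ix_{i\sigma(i)}.$$
Then $P_{\mathbf 1}=\Delta$ and $P_\phi\circ T=P_{D\phi}$. Also $\det(I+AUQU^*)=\Delta(TU)\overline{\Delta(U)}$, and this number is real. Define
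$$\psi_m(\phi)=\int\det(I+AUQU^*)^mP_\phi(U)\overline{\Delta(U)}\,dU=\frac{\langle(\Delta\circ T)^mP_\phi,\ \Delta^{m+1}\rangle}{(N)_{(m+1)^N}} .$$
The second equality is (F1), and it shows that $\psi_m(\phi)$ is real.

Let $\phi$ be $\lambda$-isotypic. Conjugate the integrand defining $\psi_{m+1}(\phi)$, and apply (F1) to $P_\phi\Delta^m\in\mathcal P_{\lambda'+m^N}$:
$$\psi_{m+1}(\phi)=\int\Delta(TU)^{m+1}\,\overline{P_\phi(U)\Delta(U)^m}\,dU=\frac{\langle\Delta^{m+1}\circ T,\ P_\phi\Delta^m\rangle}{(N)_{\lambda'+m^N}}.$$
Moving $T$ to the other side of the inner product gives
$$\psi_{m+1}(\phi)=\frac{(N)_{(m+1)^N}}{(N)_{\lambda'+m^N}}\,\psi_m(D\phi)=\frac{(N+m)_{1^N}}{(N+m)_{\lambda'}}\,\psi_m(D\phi).$$
By linearity, $\psi_{m+1}(\phi)=\psi_m(DW_{N+m}\phi)$ for all real $\phi$. Finally, $Z_m=\psi_m(\mathbf 1)$ and $\psi_0(\phi)=\frac1{N!}\sum_\sigma\phi(\sigma)$. ∎

## 4. Proof of Theorem 1

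**Step 0: properties of $R$.** Write $z=\sqrt t\,v$ with $\|v\|_2=1$. The expression minimized in (2) equals
$$\mathrm{KL}\big(\pi\,\big\|\,|v|^2\big)+\ell_s(t)+(1+s)\log\frac{\det(I+tvv^*)}{1+t},\tag{8}$$
where $\ell_s(t)=(1+s)\log(1+t)-\log t-h(s)$. All three terms are nonnegative, and $\ell_s(1/s)=0$. So $J_s\ge0$ and $J_s(1)=0$, whence
$$0\le R\le\log(1+\|a\|_\infty\|q\|_\infty).$$
The function $R-h$ is a supremum of affine functions of $s$. Being finite and convex, it is continuous on $(0,\infty)$.

Suppose $a$ and $q$ are constant on intervals of lengths $\alpha_i>0$ and $\beta_j>0$, with values $a_i,q_j$ that need not be distinct. Let $\hat R$ be the right side of (4). It is (3) restricted to step kernels, with values $\pi_{ij}/(\alpha_i\beta_j)$ and $z_{ij}/\sqrt{\alpha_i\beta_j}$. So $\hat R\le R$, and $\hat R$ is nonnegative and continuous for the same reasons.

In Steps 1–3, the diagonal matrices $A_N,Q_N$ take the values $a_i,q_j$ on blocks of sizes $N_i=\alpha_iN+o(N)$ and $N'_j=\beta_jN+o(N)$. Put $d_{ij}=1+a_iq_j$.

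**Step 1: reduction to tables.** Let $M(\sigma)_{ij}$ count the indices in block $i$ of $A_N$ that $\sigma$ sends to block $j$ of $Q_N$. Let $\mathcal V$ be the space of functions of $M(\sigma)$. Its dimension is at most $(N+1)^{kl}$.

These are the functions invariant under permutations within blocks, on both sides. So $\mathcal V$ is preserved by $D$, by $W_n$, and by the isotypic projections. Use the orthonormal basis $e_M$ of normalized indicator functions. In this basis $De_M=d^Me_M$, and the entries of $W_n$ are still at least $n^{-2N}$.

Exactly $\Gamma/M!$ permutations have table $M$, where $\Gamma=\prod_iN_i!\prod_jN'_j!$. Hence the map
$$\phi\mapsto\Gamma^{-1/2}\sum_\sigma\phi(\sigma)z^{M(\sigma)}$$
sends $e_M$ to $z^M/\sqrt{M!}$ and is an isometry from $\mathcal V$ into the Fock space. By (F3), it sends $\lambda$-isotypic functions into $\mathcal P_\lambda$. So (F2) gives
$$W_n(M,M)=\frac{(n)_{1^N}}{M!}\int|z^M|^2\,d\gamma_n(z).\tag{9}$$

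**Step 2: the diagonal entries.** Let $n=(1+t)N$, with $t$ in a fixed interval $[\varepsilon,s]$. For a probability matrix $\pi$, put
$$\Phi(\pi,z,t)=\sum\pi_{ij}\log|z_{ij}|^2-(1+t)\log\det(I+zz^*).$$
The integral in (9) equals $c_n\int e^{N\Phi(M/N,z,t)}d\gamma_0(z)$, where $1\le c_n=O(n^{kl})$.

We have $\Phi\le-\varepsilon\log(1+\|z\|_2^2)$, while $\Phi$ is bounded below at the all-ones matrix. So the maximizers in $z$ lie in a fixed ball. Around a maximizer $z$, consider the set of $z'$ with
$$|z'_{ij}-z_{ij}|\le1/N\quad\text{and}\quad|z'_{ij}|\ge|z_{ij}|\qquad\text{for all }i,j.$$
It has $\gamma_0$-measure at least a constant times $N^{-2kl}$, and on it $\Phi\ge\max\Phi-O(1/N)$.

Put $K_n=D^{1/2}W_nD^{1/2}$ on $\mathcal V$. By these bounds and Stirling's formula, uniformly in $M$ and $t$,
$$\log K_n(M,M)=N\,G(M/N,t)+O(\log N),\tag{10}$$
where
$$G(\pi,t)=h(t)+\sum\pi_{ij}\log\frac{d_{ij}}{\pi_{ij}}+\max_z\Phi(\pi,z,t).$$

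Imposing $|z_{ij}|\ge\eta$ changes the last maximum by $O(\eta)$, uniformly. So $G$ is continuous, and hence uniformly continuous. The normalized tables $M/N$ converge in Hausdorff distance to the set of $\pi$ with margins $\alpha,\beta$: to approximate $\pi$, round $(1-\eta)N\pi$ down and fill in the missing margins. Therefore
$$\max_MG(M/N,t)\to\hat R(t)\quad\text{uniformly on }[\varepsilon,s].\tag{11}$$

**Step 3: the product.** Let $m=sN+O(1)$ be an integer and $\mathbf d=D^{1/2}\mathbf 1$. Since $W_n\mathbf 1=\mathbf 1$, Proposition 6 reads
$$Z_m=\frac1{N!}\,\mathbf d^{\mathsf T}K_NK_{N+1}\cdots K_{N+m-2}\,\mathbf d .$$

*Upper bound.* Each $K_n$ is positive definite, so
$$\|K_n\|\le\operatorname{tr}K_n\le(N+1)^{kl}\max_MK_n(M,M).$$
For $n<(1+\varepsilon)N$, use $\|K_n\|\le\|D\|=e^{O(N)}$ instead. Also $\|\mathbf d\|^2/N!\le\|D\|$. By (10) and (11),
$$\limsup N^{-2}\log Z_m\le\int_\varepsilon^s\hat R+O(\varepsilon).$$

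*Lower bound.* Since $D\ge I$ and $\mathbf 1^{\mathsf T}W_n=\mathbf 1^{\mathsf T}$, deleting the factors with $n<(1+\varepsilon)N$ can only decrease the product. Expand what remains as a sum over paths of tables. All terms are nonnegative, and the coordinates of $\mathbf d$ are at least 1.

Split the range of $n$ into $O(1/\eta)$ intervals of length at most $\eta N$. Keep one path. During each interval it stays at the table that maximizes $G$ at the start of that interval, and at the last step it jumps to the next such table. By (7), the jumps and the factor $1/N!$ cost only $e^{-O(\eta^{-1}N\log N)}$. Using (10), (11) and the uniform continuity of $G$, and letting $\eta\to0$, we get
$$\liminf N^{-2}\log Z_m\ge\int_\varepsilon^s\hat R .$$

Letting $\varepsilon\to0$ shows that the limit is $\int_0^s\hat R$. Non-integer exponents follow by monotonicity, since the determinant is at least 1.

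**Step 4: $\hat R=R$.** Subdividing the blocks does not change $Z_m$. By Step 3 and continuity in $s$, it therefore does not change $\hat R$.

Take any pair $(\pi,z)$ in (2)–(3). Let $E_j$ denote averaging over the cells of nested refinements whose mesh tends to zero. Put $\pi_j=E_j\pi$, and let $z_j$ have modulus $(E_j|z|^2)^{1/2}$ and the phase of $E_jz$. Then $\|z_j\|_2=\|z\|_2$ and
$$\operatorname{Re}\langle z_j,z\rangle\ge\|E_jz\|_2^2\to\|z\|_2^2 .$$
So $z_j\to z$ in $L^2$, and the Fredholm determinants converge. Passing to $(\pi_j,z_j)$ leaves the linear term unchanged. By the log-sum inequality, it does not increase $\iint\pi\log(\pi/|z|^2)$. Thus $R\le\hat R$.

**Step 5: general spectra.** For positive semidefinite matrices, $0\preceq Q(I+AQ)^{-1}\preceq Q$. Differentiating $f$ therefore gives
$$|f(A,Q)-f(A',Q')|\le N^{-1}\big(\|Q\|\,\|A-A'\|_{S_1}+\|A'\|\,\|Q-Q'\|_{S_1}\big),$$
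where $\|\cdot\|_{S_1}$ is the trace norm.

The ordered eigenvalues of $A_N$ and $Q_N$ converge to $a$ and $q$ in $L^1[0,1]$. Approximate the monotone functions $a,q$ uniformly within $\eta$ by nonnegative step functions. This changes $f$ by $O(\eta)+o(1)$, uniformly in $U$, and changes $R$ by $O(\eta)$, uniformly in $s$. Letting $\eta\to0$ proves the limit formula.

Finally, $\Lambda$ is a limit of convex functions, so $R$ is nondecreasing. ∎

## 5. Proof of Theorem 2

**Lemma 7.** *Let $A_N\to\mu_c$ and $Q_N\to\nu$ be deterministic and positive semidefinite, and put $F_N=f(A_N,UQ_NU^*)$. For $b,\varepsilon>0$,*
$$e^{bN^2}\,\mathbb P\big(F_N\ge C_\nu(b)+\varepsilon\big)\to0,\qquad e^{bN^2}\,\mathbb P\big(F_N\ge C_\nu(b)-\varepsilon\big)\to\infty .$$
*The same holds along subsequences.*

*Proof.* For the first claim, choose $s$ with $(b+\Lambda(s))/s<C_\nu(b)+\varepsilon$. Apply Chernoff's bound and Theorem 1.

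For the second, tilt the law of $U$ by $e^{sN^2F_N}$. Since $\Lambda$ is differentiable at $s$, Chernoff's bound shows that $F_N\to R(s)$ in probability under the tilted law. Undoing the tilt gives
$$\liminf N^{-2}\log\mathbb P\big(F_N\ge R(s)-\varepsilon/2\big)\ge-b_\nu(s).\tag{12}$$

The function $b_\nu(s)=\int_0^s(R(s)-R(t))\,dt$ is continuous and nondecreasing, with $b_\nu(0+)=0$. Let $s^*=\sup\{s:b_\nu(s)<b\}$. If $s^*<\infty$, then $C_\nu(b)=R(s^*)$. If $s^*=\infty$, then $C_\nu(b)\le\lim_{s\to\infty}R(s)$. In both cases some $s<s^*$ satisfies $R(s)>C_\nu(b)-\varepsilon/2$ and $b_\nu(s)<b$. Apply (12) to this $s$. ∎

**Achievability.** Condition on the channel. The probability that no random codeword reaches $C_\nu(b)-\varepsilon$ is at most
$$\exp\big(-e^{bN^2}\,\mathbb P(F_N\ge C_\nu(b)-\varepsilon)\big),$$
which tends to zero almost surely. Since $f\ge0$, the expected rate is at least $C_\nu(b)-o(1)$.

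For (b), give $Q_N$ the eigenvalues $q((j-1)/N)$, $1\le j\le N$, where $q(0)=\min\operatorname{supp}\nu$. Then $\operatorname{tr}Q_N\le\rho N$. Some deterministic codebook does at least as well as the average.

**Converse.** The matrix $A$ has the same law as $U^*AU$. Also
$$f(A,Q)\le\log(1+\|A\|\operatorname{tr}Q/N),$$
so the rates are uniformly integrable. For (a), condition on $A$ and combine Lemma 7 with a union bound over the codebook. This bound is uniform over codebooks, so it also applies to the random one.

For (b), let $C^*=\sup_\nu C_\nu(b)$ and fix any sequence of admissible codebooks. Replace each codeword $Q$ by $\tilde Q$, whose eigenvalues are capped at a level $T$. In the eigenbasis of $Q$,
$$\det(I+AQ)=\sum_{E\subseteq\{1,\dots,N\}}\det(A_{EE})\prod_{j\in E}q_j ,$$
and all terms are nonnegative. Hence
$$f(A,Q)-f(A,\tilde Q)\le\frac1N\sum_j\log_+(q_j/T)\le\rho/T.$$

Let $\delta_N$ be the maximum over codewords of $\mathbb P_U\big(f(A,U\tilde QU^*)\ge C^*+\varepsilon\big)$. Almost surely $e^{bN^2}\delta_N\to0$. Indeed, every subsequence has a further subsequence along which the maximizing $\tilde Q$ converges to a law on $[0,T]$ with mean at most $\rho$, and Lemma 7 applies there.

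By the union bound and uniform integrability, the limiting expected rate is at most $C^*+\varepsilon+\rho/T$. Let $\varepsilon\to0$ and $T\to\infty$. ∎

**Linear receivers.** Shannon's random covering argument [16] also compares RVQ with arbitrary codebooks in finite dimension. Let the rate be any nonnegative function of $HV$, such as the MMSE or matched-filter rate in [1]. Let $P$ be the probability, given $H$, that an isotropic precoder exceeds a given level.

By unitary invariance, a codebook of $n$ precoders with orthonormal columns exceeds that level with probability at most $\mathbb E\min(1,nP)$. RVQ with $jn$ codewords exceeds it with probability at least
$$\mathbb E\big(1-e^{-jnP}\big)\ge(1-e^{-j})\,\mathbb E\min(1,nP).$$
Integrating over the level shows that RVQ with $\log_2j$ extra bits achieves at least a fraction $1-e^{-j}$ of the optimal rate.

## 6. Proof of Theorem 3

First let $\mu=\sum\alpha_i\delta_{a_i}$. Apply (4) with $\beta=(\kappa,1-\kappa)$, $d_{i1}=y_i$ and $d_{i2}=1$. Replacing the entries of $z$ by their moduli does not increase the $2\times2$ determinant $\det(I+z^*z)$, so we may take $z\ge0$.

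For $X=I+z^{\mathsf T}z$ we have
$$-\log\det X=\max_{P\succ0}\{\log\det P-\operatorname{tr}PX+2\}.$$
The maximizer $P=X^{-1}$ has a nonpositive off-diagonal entry. So we may restrict to matrices $P$ with diagonal entries $p_1,p_2>0$ and off-diagonal entry $-\sqrt{(1-u)p_1p_2}$, where $0<u\le1$.

Substitute $\pi_{ij}=\alpha_i\theta_{ij}$ and $z_{ij}^2=\alpha_i\xi_{ij}^2/((1+s)p_j)$. The variables $p_j$ decouple, and their optimal values are $p_j=1-\beta_j/(1+s)$. What remains is
$$R(s)=\chi(s)+1+\sup_{u,\theta,\xi}\Big\{(1+s)\log u+\sum_i\alpha_i\Big[\sum_j\theta_{ij}\log\frac{d_{ij}\xi_{ij}^2}{\theta_{ij}}-B_u(\xi_i)\Big]\Big\}.$$
Here $B_u(\xi)=\xi_1^2+\xi_2^2-2\sqrt{1-u}\,\xi_1\xi_2$. The constraints are $\theta,\xi\ge0$, $\theta_{i1}+\theta_{i2}=1$ and $\sum_i\alpha_i\theta_{i2}=1-\kappa$.

For fixed $u$, the objective is jointly concave in $(\theta_{ij},\xi_{ij}^2)$. Since $0<\kappa<1$, the last constraint can be dualized without a gap, with multiplier $\log r$. Maximizing over $\theta_i$ and then $\xi_i$ gives
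$$\max_{\xi\ge0}\big\{\log(y\xi_1^2+r\xi_2^2)-B_u(\xi)\big\}=\log\frac{y+r+\omega}{2u}-1 .\tag{13}$$
This holds because the maximum ratio of the two quadratic forms is the larger root of $ux^2-(y+r)x+yr=0$.

This proves (5) for finitely supported $\mu$. By (3) and (13), both sides of (5) are 1-Lipschitz under uniform changes of $\log y$. So (5) holds in general.

The braces in (5) are concave in $u$, and by (13) they are convex in $\log r$. Their stationarity equations are
$$\int\frac{y+r}{\omega}\,d\mu=2s+1,\qquad\int\frac{y-r}\omega\,d\mu=2\kappa-1,$$
which are equivalent to (6).

At $s=0$ these equations are solved by $(u,r)=(0,r_0)$. There the Jacobian is triangular with nonzero diagonal. So for small $s$ there is a smooth solution, with
$$u=\frac{s}{\int\theta(1-\theta)\,d\mu}+O(s^2).$$
Differentiating (5) along this solution gives
$$R'(s)=\log\frac{(s+\kappa)(s+1-\kappa)\,u}{s(1+s)}=\sigma^2+O(s).$$
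We have $\sigma^2>0$ by Jensen's inequality, since $\mu_c$ is not a point mass. Hence $R(s)=R(0+)+\sigma^2s+O(s^2)$ and $b_\nu(s)=\sigma^2s^2/2+O(s^3)$. Eliminating $s$ gives the expansion. ∎

## 7. Proof of Theorem 4

The argument is a matrix version of Shannon's lower bound in rate-distortion theory [16]. We use the standard values $\int\log a\,d\mu_c=L(c)$ and $\int a^{-1}d\mu_c=1/(c-1)$.

Let $G$ be $n\times N$ standard complex Gaussian, with $n/N\to p>1$. The matrix $G^*G/N$ has density
$$\varphi_n(Y)=\frac{N^{nN}\det(Y)^{n-N}e^{-N\operatorname{tr}Y}}{\pi^{N(N-1)/2}\prod_{j=1}^N(n-j)!},\qquad Y\succ0.$$
Put $e_N=\frac12\log(N/\pi)+\frac14$. Uniformly for spectra in a compact subset of $(0,\infty)$, Stirling's formula gives
$$\frac{\log\varphi_n(Y)}{N^2}=e_N-S(p)+(p-1)\Big[\frac{\log\det Y}N-L(p)\Big]-\Big[\frac{\operatorname{tr}Y}N-p\Big]+o(1).\tag{14}$$

Put $s=p-1$. Let $\nu$ have mean $\bar\nu\le\rho$, and let $Q_N$ have quantiles of $\nu$ as its eigenvalues. Compare the two random matrices
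$$X=A^{-1},\qquad X'=\frac wp\,\frac{G^*G}N-UQ_NU^* ,$$
with $G$ and $U$ independent. At $Y\succ0$, their densities are
$$\psi(Y)=\varphi_{N_r}(Y^{-1})\det(Y)^{-2N},\qquad\tilde\psi(Y)=\Big(\frac pw\Big)^{N^2}\int\varphi_n\Big(\frac pw\,(Y+UQ_NU^*)\Big)\,dU.$$

Call a sequence $Y_N$ *typical* if its spectra eventually lie in a fixed compact subset of $(0,\infty)$ and $Y_N^{-1}\to\mu_c$. Since $\det(Y+B)=\det Y\det(I+Y^{-1}B)$, Theorem 1 and (14) give, along typical sequences,
$$\frac1{N^2}\log\frac{\tilde\psi}{\psi}(Y_N)\to\Theta:=\Lambda(s)-s\bar C(p)+\bar b(p)+\frac pw(\rho-\bar\nu).$$

**Upper bound.** The sequence $X$ is almost surely typical, and $\mathbb E\,(\tilde\psi/\psi)(X)\le1$. Fatou's lemma forces $\Theta\le0$. So for every admissible $\nu$ and every $s>0$,
$$\Lambda(s)\le s\,\bar C(1+s)-\bar b(1+s).\tag{15}$$
Theorem 2 now gives $C(\bar b(p),\rho)\le\bar C(p)$.

**A spectrum that makes $X'$ typical.** We use a conformal perturbation argument in the spirit of [17]. Put
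$$g(\xi)=(c-\xi)(\xi-1),\qquad k_0(\xi)=\xi/g(\xi).$$
Since $1/k_0=c+1-\xi-c/\xi$, the function $k_0$ maps the disc $|\xi|<\sqrt c$ conformally onto the complement, in the Riemann sphere, of
$$I_0=[(\sqrt c+1)^{-2},(\sqrt c-1)^{-2}].$$
By the Marchenko–Pastur equation, the Cauchy transform of the limit law $\mu_X$ of $X$ satisfies $G_X(k_0(\xi))=g(\xi)$. Define
$$k_p(\xi)=k_0(\xi)-\frac{w}{1-wg(\xi)/p}.$$
The subtracted term is the $R$-transform of the limit law of $(w/p)G^*G/N$, evaluated at $g(\xi)$.

The function
$$\operatorname{Im}k_0(\xi)/\operatorname{Im}\xi=|k_0(\xi)|^2\big(1-c/|\xi|^2\big)$$
vanishes transversally on the circle $|\xi|=\sqrt c$. As $p\to\infty$, we have $k_p-k_0\to-w$ locally uniformly. So the divided difference $\operatorname{Im}k_p/\operatorname{Im}\xi$ converges to the function above in $C^1$ near the circle.

For large $p$, therefore, $k_p$ is real on a conjugation-symmetric Jordan curve close to the circle. It maps this curve onto an interval $I_p$ close to $I_0-w$. The hypothesis on $w$ gives $I_p\subset(-\infty,0)$.

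Inside the curve, $k_p$ has exactly one pole, which is simple and lies at $\xi=1$. By the argument principle, each $x\notin I_p$ has exactly one preimage $\xi(x)$ inside. The function $g(\xi(x))$ is analytic off $I_p$, real for real $x$, and asymptotic to $1/x$ at infinity.

Moreover, $\operatorname{Im}g(\xi)=(c+1-2\operatorname{Re}\xi)\operatorname{Im}\xi$, and the first factor is positive inside the curve. So $\operatorname{Im}g(\xi(x))$ never vanishes in the upper half-plane. By its behaviour at infinity, it is negative there. Hence $g(\xi(x))$ is the Cauchy transform of a probability measure on $I_p$. Let $\nu$ be the reflection of this measure about the origin.

For this $\nu$, asymptotic freeness and additivity of $R$-transforms show that $X'$ has limit law $\mu_X$. In particular $\bar\nu=\rho$.

We now use strong asymptotic freeness [15]. For two independent Hermitian sequences, one unitarily invariant, whose spectral measures converge without outliers, the sum has no outliers either. Thus $X'$ is almost surely typical.

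**Equality.** Since $\mathbb E\,(\psi/\tilde\psi)(X')\le1$, we get $\Theta\ge0$. So for this $\nu$, inequality (15) is an equality at $s=p-1$, and its two sides have the same derivative there.

Direct differentiation gives $\bar b'(p)=(p-1)\bar C'(p)$. Hence $R(s)=\bar C(p)$ and $b_\nu(s)=\bar b(p)$, which means $C_\nu(\bar b(p))=\bar C(p)$. ∎

## 8. Proof of Theorem 5

For $\|v\|_2=1$, put $e(v)=\frac12(1-\|v\|_{S_4}^4)$. Uniformly in $v$, as $t\to0$,
$$\det(I+tvv^*)=1+t+t^2e(v)+O(t^3).$$
We claim that
$$sJ_s(\pi)\to e(\sqrt\pi)\quad\text{as }s\to\infty,\text{ uniformly on }\Pi.\tag{16}$$

Taking $v=\sqrt\pi$ and $t=1/s$ in (8) gives $sJ_s(\pi)\le e(\sqrt\pi)+O(1/s)$.

Since $e\le\frac12$, for the reverse bound we need only consider pairs $(t,v)$ for which (8) is at most $1/s$. Each of its three terms is then at most $1/s$.

- The first term gives $\||v|-\sqrt\pi\|_2^2\le\mathrm{KL}(\pi\,\|\,|v|^2)\le1/s$.
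- The second forces $st\to1$. Indeed, $\ell_s(x/s)$ decreases for $x<1$, increases for $x>1$, and converges to $x-1-\log x$.
- Consequently, $s$ times the third term is $e(v)+o(1)$.

Writing $\operatorname{Tr}(vv^*)^2$ as a fourfold integral shows that $e(v)\ge e(|v|)$. Also $e$ is Lipschitz on the unit sphere of $L^2$. So $e(v)\ge e(\sqrt\pi)-o(1)$, which proves (16).

Adding scalars to $A_N$ or $Q_N$ changes both sides of the theorem by the same amount. So assume that both are positive semidefinite. Uniformly in $U$,
$$\log\det(I+\varepsilon A_NUQ_NU^*)=\varepsilon\operatorname{tr}A_NUQ_NU^*+O(\varepsilon^2N).$$
Apply Theorem 1 to $\varepsilon A_N$, with exponent $tN/\varepsilon$. Every limit point of the left side of Theorem 5 is then within $O(\varepsilon)$ of
$$\int_0^t\sup_{\pi\in\Pi}\Big\{\iint(a\otimes q)\,\pi-\frac1\varepsilon J_{\tau/\varepsilon}(\pi)\Big\}\,d\tau .$$
The integrand lies in $[0,\|a\|_\infty\|q\|_\infty]$. Let $\varepsilon\to0$, and use (16) with dominated convergence. ∎

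## 9. What remains open

Outside the range of Theorem 4, the capacity formula retains a supremum over the power spectrum $\nu$, and I have not identified the maximizer. The exact rates of linear receivers are not computed here. The codebooks that achieve capacity still require exponential search.
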